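\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\BE}{BE}
\newcommand{\questionbox}[1]{\begin{center}\fbox{\parbox{0.92\textwidth}{#1}}\end{center}}

\title{Fast randomized least-squares solvers can attain\\ optimal backward error on every input}
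\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Epperly, Meier, and Nakatsukasa proved that an $m\times n$ least-squares problem can be solved backward stably in $\tilde O(mn+n^3)$ operations. Their theorem requires a numerically full-rank matrix, assumes that the rounding errors are ``non-pathological'', and bounds the backward error by the unit roundoff $u$ times an unspecified polynomial in $m$ and $n$. This paper removes both hypotheses and the polynomial. We give a randomized solver whose output has backward error $O(u)\fro{A}$, with an absolute constant, for every matrix $A$, every right-hand side, and every pattern of rounding errors. This bound is optimal up to the constant. The solver certifies its own answer, so randomness affects only the runtime, which is $\tilde O(mn+n^3)$ in expectation. We also show, by an example in IEEE arithmetic, that the hypothesis on rounding errors cannot be deleted from the earlier theorem.
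\end{abstract}

\section{Motivation}

Randomized preconditioning solves the least-squares problem
\begin{equation}\label{eq:ls}
\min_{x\in\R^n}\norm{b-Ax},\qquad A\in\R^{m\times n},\quad b\in\R^m,\quad m\ge n,
\end{equation}
in about $mn+n^3$ operations \cite{RT08,AMT10}, while Householder QR needs about $mn^2$. In floating point arithmetic, the two approaches are compared through the following quantity.

\begin{definition}[Backward error \cite{WKS95}]
The \emph{backward error} of $x\in\R^n$ is
\[
\BE(x)=\min\{\fro{\Delta} : x \text{ minimizes } \norm{b-(A+\Delta)x}\}.
\]
\end{definition}

The minimizer need not be unique, although it is whenever $\norm{\Delta}<\sigma_{\min}(A)$. The choice $\Delta=-A$ shows that $\BE(x)\le\fro{A}$ for all $x$.

Householder QR has backward error $O(mnu)\fro{A}$, however ill-conditioned $A$ may be \cite[Ch.~20]{Hig02}. The first fast solvers with a guarantee of this kind were SPIR and FOSSILS, due to Epperly, Meier, and Nakatsukasa. Their main result \cite[Thm.~6.1]{EMN24} says that two steps of iterative refinement give $\BE(\hat x)\le \mathrm{poly}(m,n)\,u\fro{A}$ under four hypotheses. With $\norm{A}=\norm{b}=1$, $\kappa=\operatorname{cond}(A)$, and $x_\star$ the exact solution, they read as follows, up to polynomial factors in $m$ and $n$:
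\begin{itemize}
\item[(A)] $\kappa u$ is small;
\item[(B)] the output has $\norm{\hat x}\ge \norm{x_\star}+\kappa u(\norm{x_\star}+\kappa\norm{b-Ax_\star})$;
\item[(C)] the random sketch is a subspace embedding and is applied stably;
\item[(D)] the inner solver has relative error $\kappa u$.
\end{itemize}
Hypothesis (D) is verified there for two inner solvers, and (C) holds with high probability. But (A) excludes some inputs, and (B), the \emph{non-pathological rounding error assumption}, is an assumption about the computed answer. This leaves the following question.

\questionbox{\textbf{Research question:} Can a fast solver be backward stable with no assumption on the data, the rounding errors, or the outcome of the random choices? If so, how small can its backward error be?}

We show that it can, and that the backward error can be made as small as a constant multiple of $u\fro{A}$. That is the error incurred by rounding the entries of $A$, and no algorithm can guarantee less. The precise statement is Theorem~\ref{thm:main}.

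\subsection{What the result does not say}

We assume that the precision is adequate for the dimensions, $(m+n^5)u\le c_0$. This condition does not involve the data. The absolute constants are not optimized, and those behind our two sharpest bounds are far too large for double precision. We report no experiments.

Like \cite{EMN24}, we work in the standard model of rounding. On IEEE hardware, one can emulate doubled precision at a constant overhead \cite{Dek71}, but the exact identities needed to do so fail in this model, and we do not use them. With ordinary pairwise summation we obtain backward error $O(u\log m)\fro{A}$. The last logarithm is removed by a summation method that keeps an integer counter of size $O(m)$.

\subsection{Outline}

Section~\ref{sec:overview} presents the algorithms and results, and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:qa} shows how to certify a small backward error. Section~\ref{sec:refine} analyzes the refinement scheme, and Section~\ref{sec:inner} builds its inner solver and proves the main theorem. Appendix~\ref{app} treats summation and the two negative results.

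\subsection{Notation}\label{sec:notation}

Each operation $+,-,\times,/,\sqrt{\ }$ returns its exact result times $1+\delta$, where $|\delta|\le u$. The $\delta$'s may depend in any way on what has been computed so far, but not on random choices that have yet to be made. There is no overflow or underflow. Comparisons, sign changes, and arithmetic on integers of size $O(m)$ are exact. Scalar parameters are stored to relative accuracy $O(u)$, and we absorb this error into the multiplications that use them. We write $\fl(\cdot)$ for a computed value.

Put $\ell=\log_2(2m)$. Let $\gamma\ge u$ be such that inner products of length at most $m$ satisfy
\begin{equation}\label{eq:gamma}
|\fl(a^\top z)-a^\top z|\le\gamma\,|a|^\top|z|.
\end{equation}
Pairwise summation gives $\gamma=4\ell u$ \cite[Ch.~4]{Hig02}, and the \emph{counter summation} of Lemma~\ref{lem:sum} gives $\gamma=O(u)$. Both take linear time. By \eqref{eq:gamma}, a product $Xz$ or $X^\top z$ is computed with error at most $\gamma\fro{X}\norm{z}$.

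The symbol $\norm{\cdot}$ is the Euclidean or spectral norm, and $\norm{z}_G=(z^\top Gz)^{1/2}$ for positive definite $G$. In contrast with \cite{EMN24}, \textbf{the symbols $\lesssim$, $\asymp$, $O(\cdot)$, $C$, and $c$ involve only absolute constants}. Two small constants, $\eps_0$ and then $c_0$, are fixed in Section~\ref{sec:inner}. Hidden constants do not depend on them, except in Section~\ref{sec:complete}, where they may depend on $\eps_0$. The notation $\tilde O$ hides powers of $\log m$ and $\log(1/u)$.

\section{Overview of algorithms and main results}\label{sec:overview}

The algorithms are described for $1/2\le\fro{A}\le1$ and $b\ne0$. Section~\ref{sec:complete} reduces the general case to this one.

\subsection{Ingredient 1: Regularization and a crude solver}

For a matrix $X$ and $\nu>0$, write $G_X(\nu)=X^\top X+\nu^2I$. We fix a target backward error $\mu$, at least a large multiple of $\gamma$, and work with the ridge problem whose Hessian is $H=G_A(\mu)$. We need to invert $H$ only roughly.

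\begin{definition}[Approximate solver]
A floating point routine $\cP$ is a \emph{$\delta$-solver} for $G$ if, for every input $g$ and all rounding errors,
\[
\norm{\cP(g)-G^{-1}g}_G\le\delta\norm{g}_{G^{-1}}.
\]
\end{definition}

A $\frac14$-solver for $H$ will suffice. A QR factorization of a sketch provides one when $\mu$ exceeds the rounding errors of that factorization. To reach smaller $\mu$, we solve each ridge system iteratively, using a solver for a more strongly regularized system as the preconditioner.

\subsection{Ingredient 2: Updating the gradient}

Let $r=b-Ax$. Evaluating $A^\top r$ commits an error of size about $\gamma\norm{r}$. Such an error is harmless to the backward error, but it moves the limit of the iteration by as much as $\gamma\norm{r}/\mu^2$. If the error changes at every step, an iterate can collapse from a huge vector to a small one while keeping the rounding errors of the huge one. This is the event that hypothesis (B) rules out.

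Our remedy is to commit this error only once. After $\norm{r}$ has settled, we still recompute $r$ from $x$, but we obtain the new gradient from the old one by adding $A^\top(r_{\rm new}-r_{\rm old})$. The errors in these increments decay geometrically.

\subsection{Ingredient 3: A certificate}

Put $\omega(x)=\norm{x}+\norm{b}$.

\begin{definition}[Certificate]
A vector $s\in\R^m$ is an \emph{$\alpha$-certificate} for $x$ if
\begin{equation}\label{eq:cert}
\norm{b-Ax-s}\le\alpha\,\omega(x)\qquad\text{and}\qquad\norm{A^\top s}\le\alpha\norm{s}+\alpha^2\omega(x).
\end{equation}
\end{definition}

An $\alpha$-certificate proves that $\BE(x)\le10\alpha$, and checking it does not involve the sketch. The routine $\textsc{Test}(x,s,\alpha)$ evaluates the four sides of \eqref{eq:cert} in floating point. It accepts if each computed left side is at most twice the corresponding computed right side.

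\subsection{Algorithms}

Algorithm~\ref{alg:refine} combines the three ingredients. Its first stage is a regularized form of iterative sketching. The second stage brings the backward error down to $O(\mu)$. The third leaves $x$ alone and produces the certificate. Algorithm~\ref{alg:main} repeats the process until a certificate is accepted. The constant $C_*$ comes from Theorem~\ref{thm:refine}.

\begin{algorithm}[ht]
\caption{$\textsc{Refine}(A,b,\mu,\cP)$}\label{alg:refine}
\begin{algorithmic}[1]
\State $K\gets\lceil\log_2(6/\mu)\rceil$, \ $x\gets0$, \ $r\gets b$, \ $g\gets A^\top b$
\For{$j=0,\dots,K-1$} \Comment{Stage 1: recompute $r$ and $g$}
\State $x\gets x+\cP(g)$, \ $r\gets b-Ax$, \ $g\gets A^\top r-\mu^2x$
\EndFor
\For{$j=0,\dots,K-1$} \Comment{Stage 2: recompute $r$, update $g$}
\State $p\gets\cP(g)$; \ \textbf{if} $g^\top p\le\mu^2\omega(x)^2$ \textbf{then break}
\State $x\gets x+p$, \ $r'\gets b-Ax$, \ $g\gets g+A^\top(r'-r)-\mu^2p$, \ $r\gets r'$
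\EndFor
\For{$j=0,\dots,K-1$} \Comment{Stage 3: build the certificate}
\State $p\gets\cP(g)$, \ $w_j\gets Ap$, \ $g\gets g-A^\top w_j-\mu^2p$
\EndFor
\State $s\gets r-(w_0+(w_1+(\cdots+w_{K-1})))$
\State \Return $(x,s)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Certified randomized least squares}\label{alg:main}
\begin{algorithmic}[1]
\Repeat \Comment{Start a new trial if a division by zero occurs}
\State Draw a sketch $B$ of $A$ \Comment{Section~\ref{sec:sketch}}
\State Build the inner solver $\cP$ from $A$ and $B$ \Comment{Section~\ref{sec:complete}, which also sets $\mu$}
\State $(x,s)\gets\textsc{Refine}(A,b,\mu,\cP)$
\Until{$\textsc{Test}(x,s,C_*\mu)$ accepts}
\State \Return $x$
\end{algorithmic}
\end{algorithm}

\subsection{Stability analysis}

Our main result covers three choices of the summation method and of $\mu$.

\begin{theorem}[Backward stability on every input]\label{thm:main}
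Let $m\ge n$ and $(m+n^5)u\le c_0$, where $c_0>0$ is an absolute constant. For every floating point matrix $A\in\R^{m\times n}$, every floating point vector $b\in\R^m$, and all rounding errors, Algorithm~\ref{alg:main} terminates with probability one. Its output $\hat x$ always obeys the error bound in the following table, and its expected operation count is as shown.
\begin{center}\upshape
\begin{tabular}{llll}\toprule
 & Summation & $\BE(\hat x)/\fro{A}$ & Expected operations\\\midrule
(a) & pairwise & $O(\sqrt n\,\ell u)$ & $O\big(mn\log(1/u)+n^3\log(2n)\big)$\\
(b) & pairwise & $O(\ell u)$ & $O\big((mn+n^{2.7})\log(1/u)+n^3\log(2n)\big)$\\
(c) & counter & $O(u)$ & $O\big(\ell^{4/3}(mn+n^{2.7})\log(1/u)+n^3\log(2n)\big)$\\\bottomrule
\end{tabular}
\end{center}
\end{theorem}

Variant (a) has the runtime of SPIR and FOSSILS, and its bound is already below the $O(mnu)$ bound for Householder QR. Variants (b) and (c) still take $\tilde O(mn+n^3)$ operations. Scaling the columns gives a columnwise version.

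\begin{corollary}[Columnwise stability]\label{cor:column}
Apply variant (c) after scaling the columns $a_j$ of $A$ to a common norm. The result minimizes $\norm{b-(A+\Delta)x}$ for a matrix $\Delta$ whose columns satisfy $\norm{\Delta_j}\lesssim\sqrt n\,u\norm{a_j}$.
\end{corollary}

Two negative results complement the theorem. Both concern binary arithmetic with $p$-bit significands and $u=2^{-p}$. The first shows that the error bound in (c) is optimal.

\begin{proposition}[Lower bound]\label{prop:lower}
For all $m\ge n$ with $2nu\le1$, there is a problem \eqref{eq:ls} for which every floating point vector $x$ has $\BE(x)\ge u\fro{A}/7$.
\end{proposition}

The second shows that a change of algorithm was necessary. The meta-algorithm of \cite{EMN24} factors a sketch $SA=QR$, sets $x_0=R^{-1}Q^\top Sb$, and performs two steps
\begin{equation}\label{eq:emn}
c_i=R^{-\top}A^\top(b-Ax_i),\qquad (R^{-\top}A^\top AR^{-1})\,y_i=c_i,\qquad x_{i+1}=x_i+R^{-1}y_i.
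\end{equation}

\begin{proposition}[Hypothesis (B) cannot be deleted]\label{prop:counter}
Use rounding to nearest with ties to even, and accumulate inner products from left to right. Let $\sigma$ be a power of two with $4u\le\sigma\le\sqrt u$. There is a $6\times2$ problem with $\fro{A}\le3$ and $\kappa\le5/\sigma$, and a sketch of distortion zero, for which \eqref{eq:emn} with an exact inner solver gives $\BE(x_2)\ge(u/\sigma)^2$.
\end{proposition}

Taking $\sigma\asymp u^{3/4}$ gives $\kappa u\to0$ and a backward error of order at least $\sqrt u$. In double precision, $\sigma=2^{-40}$ gives $\kappa<6\cdot10^{12}$ and $\BE(x_2)>10^{-8}$. The example is contrived, and it does not contradict \cite[Thm.~6.1]{EMN24}, since it violates (B).

\section{Related work}\label{sec:related}

\subsection{Stability of randomized least-squares solvers}

Sketch-and-precondition is due to Rokhlin and Tygert \cite{RT08}, and iterative sketching to Pilanci and Wainwright \cite{PW16}. Meier, Nakatsukasa, Townsend, and Webb \cite{MNTW24} found the first method to be unstable and gave a stable version costing $O(mn^2)$. Epperly \cite{Epp24} proved that the second is forward stable.

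The closest work to ours is \cite{EMN24}. Concurrently with it, Xu and Lu \cite{XL24} gave a backward stable solver based on recursive refinement. Their analysis assumes $\kappa un^{3/2}<1$ and a lower bound on the residual. Epperly, Greenbaum, and Nakatsukasa \cite{EGN25} treated square systems with $\kappa u\ll1$ and no special initialization. Derezi\'nski, Epperly, Needell, and Xue \cite{DENX26} showed that refinement turns a solver that contracts the error into a forward stable one. For linear systems, Derezi\'nski, Nakatsukasa, and Rebrova \cite{DNR26} obtained convergence rates for the backward error that do not depend on $\kappa$, with iteration counts polynomial in the inverse of the target error. We know of no earlier fast least-squares solver that is proved backward stable for all inputs, or that has a dimension-free prefactor.

\subsection{Origins of the ingredients}

A ridge parameter of order $u\fro{A}$ is recommended for rank-deficient problems in \cite[Sec.~4.2]{EMN24} and \cite[Rem.~22.9]{Epp25}. Updating the residual of the normal equations is an old idea, and it is known to lose accuracy when used from the first iteration \cite{BES98}. Choosing when to update and when to recompute is the theme of residual replacement \cite{VY00}. What matters here is the particular combination in Stage~2.

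The perturbation behind our certificate is of the kind used in \cite{WKS95}. Hallman \cite{Hal26} reports that cheap and accurate upper bounds on the backward error of a given vector are hard to obtain. We certify only the vectors that our own solver produces.

The inner solver borrows recursive preconditioning from Laplacian solvers \cite{ST14}, a decreasing chain of ridge parameters from \cite{KLMMS14}, and inexact second-order Richardson iteration from \cite{GO88}. The two-pass factorization in Lemma~\ref{lem:qr} follows the pattern of shifted Cholesky QR \cite{FKNYY20}; see also \cite{BMM26}. Counter summation is a relative of the extraction technique of \cite{ROO08}, arranged so that no floating point operation has to be exact.

\section{Quality assurance}\label{sec:qa}

In this section and the next, $\fro{A}\le1$ and $b\ne0$. The computed residual then satisfies
\begin{equation}\label{eq:res}
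\fl(b-Ax)=b-Ax+f,\qquad\norm{f}\lesssim\gamma\,\omega(x).
\end{equation}

\begin{lemma}[Certificates bound the backward error]\label{lem:cert}
If $x$ has an $\alpha$-certificate, then $\BE(x)\le10\alpha$.
\end{lemma}

\begin{proof}
We may assume $\alpha\le1$, since $\BE(x)\le1$. We first claim that, for any $v\in\R^m$,
\begin{equation}\label{eq:wks}
\BE(x)\le\frac{\norm{A^\top v}}{\norm{v}}+\frac{\norm{b-Ax-v}}{\norm{x}},
\end{equation}
where a quotient with zero numerator is read as zero. Put $f=b-Ax-v$, let $\Pi$ be the orthogonal projector onto the span of $v$, and set $\tilde A=(I-\Pi)(A+fx^\top/\norm{x}^2)$. Then $b-\tilde Ax=\Pi b$ and $\tilde A^\top\Pi=0$. So $x$ solves the normal equations for $\tilde A$, and $\fro{\tilde A-A}$ is at most the right side of \eqref{eq:wks}.

Let $s$ be the certificate and write $\omega=\omega(x)$. Suppose $\norm{x}\ge\norm{b}/2$, so that $\omega\le3\norm{x}$. If $\norm{s}\le\alpha\omega$, the choice $v=0$ gives $\BE(x)\le6\alpha$. Otherwise $\norm{A^\top s}\le2\alpha\norm{s}$, and $v=s$ gives $\BE(x)\le5\alpha$.

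Suppose instead that $\norm{x}<\norm{b}/2$, and take $v=b-Ax$. Then $\norm{v}\ge\norm{b}/2$ and $\omega\le3\norm{v}$. Hence
\[
\norm{A^\top v}\le\norm{A^\top s}+\alpha\omega\le\alpha(\norm{v}+\alpha\omega)+\alpha^2\omega+\alpha\omega\le10\alpha\norm{v}.\qedhere
\]
\end{proof}

\begin{lemma}[The test is reliable]\label{lem:test}
Let $\gamma\le\eps_0\min(\alpha,1)$. If $s$ is an $\alpha$-certificate for $x$, then $\textsc{Test}(x,s,\alpha)$ accepts. If it accepts, then $\BE(x)\le30\alpha$.
\end{lemma}

\begin{proof}
The right sides of \eqref{eq:cert} are computed with relative error $O(\gamma)$. The left sides are computed with relative error $O(\gamma)$, plus absolute errors $O(\gamma)\omega(x)$ and $O(\gamma)\norm{s}$, respectively. These absolute errors are $O(\eps_0)$ times the corresponding right sides. For small $\eps_0$, every $\alpha$-certificate is therefore accepted, and every accepted vector is a $3\alpha$-certificate. Now apply Lemma~\ref{lem:cert}.
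\end{proof}

\section{Three-stage refinement: Stability analysis}\label{sec:refine}

From now on, $\gamma/\eps_0\le\mu\le1$, and we write $\eps=\gamma/\mu\le\eps_0$. The following deterministic theorem replaces \cite[Thm.~6.1]{EMN24}. It needs neither (A) nor (B) nor a good initial guess, and it weakens (D) to constant accuracy.

\begin{theorem}[Stability of refinement]\label{thm:refine}
There is an absolute constant $C_*\ge1$ with the following property. If $\cP$ is a $\frac14$-solver for $H=A^\top A+\mu^2I$, then Algorithm~\ref{alg:refine} returns a vector $x$ and a $C_*\mu$-certificate $s$ for it. In particular, $\BE(x)\le10C_*\mu$.
\end{theorem}

\subsection{Basic stability results}

Call $G=G_X(\nu)$ \emph{admissible} if $X$ is a stored matrix with $n$ columns and at most $m$ rows, $\fro{X}\le2$, and $\nu\ge\mu$. The product $Gz$ is always evaluated as $X^\top(Xz)+\nu^2z$.

\begin{lemma}[Rounding errors in energy norms]\label{lem:basic}
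Let $G=G_X(\nu)$ be admissible.
\begin{enumerate}
\item[(i)] We have $\norm{Xz}\le\norm{z}_G$, \ $\mu\norm{z}\le\norm{z}_G$, \ $\norm{X^\top f}_{G^{-1}}\le\norm{f}$, and $\mu\norm{h}_{G^{-1}}\le\norm{h}$.
\item[(ii)] If $\norm{e}\lesssim u\norm{z}$, then $\norm{e}_G\lesssim\eps\norm{z}_G$ and $\norm{e}_{G^{-1}}\lesssim\eps\norm{z}_{G^{-1}}$.
\item[(iii)] We have $\norm{\fl(g-Gz)-(g-Gz)}_{G^{-1}}\lesssim\eps(\norm{g}_{G^{-1}}+\norm{z}_G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $X^\top X\preceq G$ and $\mu^2I\preceq G$. Part (ii) follows from $\operatorname{cond}(G)\le5/\mu^2$. For (iii), write $y=\fl(Xz)=Xz+f$ and $\fl(X^\top y)=X^\top y+h$. By (i),
\[
\norm{X^\top f}_{G^{-1}}\le\norm{f}\le2\gamma\norm{z}\le2\eps\norm{z}_G,\qquad
\norm{h}_{G^{-1}}\le2\gamma\norm{y}/\mu\lesssim\eps\norm{z}_G.
\]
The remaining operations are scalings and additions of vectors whose $G^{-1}$-norms are $O(\norm{g}_{G^{-1}}+\norm{z}_G)$. They are covered by (ii).
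\end{proof}

\subsection{Proof of Theorem~\ref{thm:refine}}

Write $\norm{g}_*=\norm{g}_{H^{-1}}$. Since $\norm{H}\le2$, we have $\norm{g}\le\sqrt2\norm{g}_*$. If $p=\cP(g)$, then
\begin{equation}\label{eq:p}
\norm{g-Hp}_*\le\tfrac14\norm{g}_*,\qquad \norm{Ap}+\mu\norm{p}\lesssim\norm{g}_*.
\end{equation}
Define $\phi(x)=(\norm{b-Ax}^2+\mu^2\norm{x}^2)^{1/2}$. Let $x_\mu=H^{-1}A^\top b$ be its minimizer, and put $\phi_\star=\phi(x_\mu)$. Then
\begin{equation}\label{eq:phi}
\phi(x)^2=\phi_\star^2+\norm{x-x_\mu}_H^2,\qquad \mu\,\omega(x)\le3\phi(x),\qquad \tfrac12\mu\norm{b}\le\phi_\star\le\norm{b}.
\end{equation}
The last two statements use $\norm{b}\le\norm{b-Ax}+\norm{x}$ and $\phi(0)=\norm{b}$.

Below, $x$, $r$, $g$, $p$ are the stored vectors. In Stages 1 and 2 we track the two defects
\[
f=r-(b-Ax),\qquad h=g-(A^\top r-\mu^2x).
\]
The residual is always recomputed, so $\norm{f}\lesssim\gamma\,\omega(x)$ by \eqref{eq:res}.

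\paragraph{Stage 1.}
By \eqref{eq:phi}, $\norm{f}\lesssim\eps\phi(x)$. The gradient is recomputed too, so $\norm{h}\lesssim\gamma(\norm{r}+\mu^2\norm{x})\lesssim\gamma\phi(x)$. Since $g=H(x_\mu-x)+A^\top f+h$, Lemma~\ref{lem:basic}(i) gives
\begin{equation}\label{eq:fresh}
\norm{g-H(x_\mu-x)}_*\lesssim\eps\phi(x).
\end{equation}
Rounding $x+\cP(g)$ commits an error of $H$-norm $O(u)(\norm{x}+\norm{\cP(g)})\lesssim\eps\phi(x)$. The next iterate $x'$ therefore satisfies
\[
\norm{x'-x_\mu}_H\le\tfrac14\norm{x-x_\mu}_H+C\eps\phi(x)\le\tfrac12\norm{x-x_\mu}_H+C\eps\phi_\star.
\]
The initial error is at most $\norm{b}\le2\phi_\star/\mu$, and $2^{-K}\le\mu/6$. So Stage~1 ends with $\norm{x-x_\mu}_H\le\phi_\star/2$. Thus $\phi(x)\le2\phi_\star$, and by \eqref{eq:fresh},
\begin{equation}\label{eq:end1}
\norm{g}_*\le\phi_\star,\qquad\norm{h}\lesssim\gamma\phi_\star.
\end{equation}

\paragraph{Stage 2.}
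Put $N=\norm{g}_*$ and $\omega=\omega(x)$. By \eqref{eq:p}, $|g^\top p-N^2|\le N^2/4$. The rounding error in $g^\top p$ is at most $\gamma\norm{g}\norm{p}\lesssim\eps N^2$, and $\mu^2\omega^2$ is computed with relative error $O(\gamma)$. Hence $N\le2\mu\omega$ if the loop breaks, and $\mu\omega\le2N$ if it does not.

Consider a step that does not break, and mark the new quantities with primes. Here $\omega+\norm{p}\lesssim N/\mu$. Writing $x'=x+p+e$, we obtain $\omega(x')\lesssim N/\mu$ and
\[
\norm{e}+\norm{f}+\norm{f'}\lesssim\gamma N/\mu=\eps N.
\]
Consequently $r'-r=-Ap+v$, where $v=f'-f-Ae$ has $\norm{v}\lesssim\eps N$. In particular, $\norm{r'-r}\lesssim N$. The computed update is
\[
g'=g+A^\top(r'-r)-\mu^2p+\xi,\qquad
\norm{\xi}\lesssim\gamma\big(\norm{g}+\norm{r'-r}+\mu^2\norm{p}\big)\lesssim\gamma N.
\]
This identity has two consequences. First, $g'=(g-Hp)+A^\top v+\xi$, so
\[
\norm{g'}_*\le N/4+\norm{v}+\norm{\xi}/\mu\le N/2.
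\]
Second, $h'=h+\xi+\mu^2e$, so $\norm{h'-h}\lesssim\gamma N$. Thus $N$ is at least halved at each step, and the changes in $h$ are bounded by a geometric series. If the loop never breaks, it ends with $N\le2^{-K}\phi_\star\le\mu\norm{b}$. In either case, \eqref{eq:end1} shows that Stage~2 ends with
\begin{equation}\label{eq:end2}
\norm{g}_*\le2\mu\,\omega(x),\qquad\norm{h}\lesssim\gamma\phi_\star.
\end{equation}

\paragraph{Stage 3.}
The vectors $x$ and $r$ no longer change. Keep $f$ and $h$ at their values in \eqref{eq:end2}, and write $\omega=\omega(x)$. Let $g_0,\dots,g_K$ and $p_0,\dots,p_{K-1}$ be the vectors of this stage, and put $N_j=\norm{g_j}_*$. By \eqref{eq:p},
\begin{equation}\label{eq:stage3}
g_{j+1}=g_j-A^\top w_j-\mu^2p_j+\xi_j,\qquad\norm{\xi_j}\lesssim\gamma N_j,\qquad\norm{w_j-Ap_j}\lesssim\eps N_j.
\end{equation}
As in Stage~2, it follows that $N_{j+1}\le N_j/2$. Hence
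\[
\norm{w_j}+\mu\norm{p_j}\lesssim N_j\le2^{1-j}\mu\omega,\qquad\norm{g_K}\le\mu^2\omega.
\]
The $w_j$ are added from last to first. By backward induction, the computed sum of $w_j,\dots,w_{K-1}$ has norm $O(2^{-j}\mu\omega)$. The rounding errors in the whole sum therefore total $O(u\mu\omega)$, and
\[
s=r-\textstyle\sum_jw_j+e,\qquad\norm{e}\lesssim u\norm{s}+u\mu\omega.
\]
Since $\norm{r}\lesssim\omega$, we have $\norm{s}\lesssim\omega$. This gives the first inequality of the certificate:
\begin{equation}\label{eq:first}
\norm{b-Ax-s}\le\norm{f}+\textstyle\sum_j\norm{w_j}+\norm{e}\lesssim\mu\omega.
\end{equation}
For the second, sum \eqref{eq:stage3} over $j$ and substitute $A^\top r=g_0+\mu^2x-h$ to get
\[
A^\top s=\mu^2x-h+g_K+\mu^2\textstyle\sum_jp_j-\sum_j\xi_j+A^\top e.
\]
The bounds above yield $\norm{A^\top s}\lesssim\gamma\phi_\star+u\norm{s}+\mu^2\omega$. Finally, \eqref{eq:first} gives
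\[
\phi_\star\le\norm{b-Ax}+\mu\norm{x}\lesssim\norm{s}+\mu\omega.
\]
So $\norm{A^\top s}\lesssim\mu\norm{s}+\mu^2\omega$, as required. \qed

\section{The inner solver: Stability analysis}\label{sec:inner}

It remains to construct a fast $\frac14$-solver for $G_A(\mu)$.

\subsection{Passing from one matrix to another}

The next lemma restores the accuracy $\frac14$ every time it is used. For this reason, rounding errors do not accumulate when it is applied recursively.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\theta\ge4$ and $\eps\le c\,\theta^{-3/2}$. Let $G$ and $G'$ be admissible, with $\tau G\preceq G'\preceq\tau\theta G$ for a known $\tau>0$. A $\frac14$-solver $\cP$ for $G'$ yields a $\frac14$-solver for $G$. The new solver uses $O(\sqrt\theta\log^2\theta)$ calls to $\cP$, products with $G$ or $G'$, and vector operations.
\end{lemma}

\begin{proof}
We first sharpen $\cP$. Let $\cQ(g)$ be the result of $t$ steps of $z\gets z+\cP(g-G'z)$, starting from $z=0$. Let $a_j$ be the $G'$-norm error after $j$ steps, so that $a_0=\norm{g}_{G'^{-1}}$. By Lemma~\ref{lem:basic}(ii) and (iii),
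\[
a_{j+1}\le\tfrac14a_j+C\eps(a_0+a_j)\le\tfrac12a_j+C\eps a_0.
\]
So $\cQ$ is a $\delta$-solver for $G'$ with $\delta=2^{-t}+2C\eps$. Since $\tau G\preceq G'$, every $v$ satisfies
\begin{equation}\label{eq:Q}
\norm{\tau\cQ(v)-\tau G'^{-1}v}_G\le\delta\norm{v}_{G^{-1}},\qquad\norm{\tau G'^{-1}v}_G\le\norm{v}_{G^{-1}}.
\end{equation}

Now set $\rho=1-\theta^{-1/2}$ and $z_{-1}=z_0=0$, and perform $k$ steps of
\[
z_{j+1}=(1+\rho^2)\big(z_j+\tau\cQ(g-Gz_j)\big)-\rho^2z_{j-1}.
\]
Let $e_j=z_j-G^{-1}g$ and $E=\max_{j\le k}\norm{e_j}_G$. Note that $\norm{e_0}_G=\norm{g}_{G^{-1}}$. By \eqref{eq:Q} and Lemma~\ref{lem:basic}, the computed iterates obey
\[
e_{j+1}=2\rho Ye_j-\rho^2e_{j-1}+\xi_j,\qquad
Y=\frac{1+\rho^2}{2\rho}(I-\tau G'^{-1}G),\qquad
\norm{\xi_j}_G\le C(\delta+\eps)E.
\]
The matrix $Y$ is self-adjoint in the $G$-inner product. Its spectrum lies in $[0,1]$, because $\tau G'^{-1}G$ has spectrum in $[1/\theta,1]$ and $(1+\rho^2)(1-1/\theta)\le2\rho$. Let $U_j$ be the Chebyshev polynomials of the second kind, with $U_{-1}=0$. Then $U_j(Y)$ has $G$-norm at most $j+1$. The recurrence has the solution
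\[
e_j=\rho^j\big(U_j(Y)-\rho U_{j-1}(Y)\big)e_0+\sum_{i<j}\rho^{j-1-i}U_{j-1-i}(Y)\,\xi_i.
\]
Using $\sum_{i\ge0}(i+1)\rho^i=\theta$, we obtain
\[
\norm{e_j}_G\le(2j+1)\rho^j\norm{e_0}_G+C\theta(\delta+\eps)E.
\]
Choose $t=O(\log\theta)$ and $c$ so that $C\theta(\delta+\eps)\le1/(32\sqrt\theta)$. As $(2j+1)\rho^j\le2\sum_{i\le j}\rho^i\le2\sqrt\theta$, we get $E\le4\sqrt\theta\norm{e_0}_G$. Therefore
\[
\norm{e_k}_G\le\big((2k+1)\rho^k+\tfrac18\big)\norm{e_0}_G.
\]
Some $k=O(\sqrt\theta\log\theta)$ makes the factor at most $\frac14$. The number of calls to $\cP$ is $kt$.
\end{proof}

We now fix an absolute constant $\theta\ge1600$ so large that the number of calls in Lemma~\ref{lem:transfer} is at most $\theta^{2/3}$. We then fix $\eps_0\le c\,\theta^{-3/2}$ small enough for Sections~\ref{sec:qa} and~\ref{sec:refine}.

\begin{corollary}[Lowering the ridge parameter]\label{cor:lower}
Let $X$ have $k$ rows, let $G_X(\nu)$ be admissible, and let $\nu'\ge\nu$. A $\frac14$-solver for $G_X(\nu')$ of cost $T$ yields one for $G_X(\nu)$ of cost $O\big((\nu'/\nu)^{4/3}(T+kn)\big)$.
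\end{corollary}

\begin{proof}
Go from $\nu'$ to $\nu$ in $J=\lceil\log_\theta(\nu'^2/\nu^2)\rceil$ steps, each dividing the squared parameter by at most $\theta$. Lemma~\ref{lem:transfer} applies to each step with $\tau=1$. The costs satisfy $T_{j+1}\le\theta^{2/3}(T_j+O(kn))$, so $T_J\lesssim\theta^{2J/3}(T+kn)$.
\end{proof}

\subsection{Stability of sketching}\label{sec:sketch}

We use the subsampled randomized Hadamard transform $S=\sqrt{\bar m/d}\,PWD$. Here $\bar m$ is a power of two, $D$ is a diagonal matrix of independent random signs, $W$ is the orthogonal Walsh--Hadamard matrix of order $\bar m$, and $P$ selects $d$ rows uniformly without replacement.

\begin{fact}[Tropp {\cite[Thm.~3.1]{Tro11}}]\label{fact:srht}
Let $V\in\R^{\bar m\times k}$ have orthonormal columns, and suppose that $4\big(\sqrt k+\sqrt{8\ln(k\bar m)}\big)^2\ln k\le d\le\bar m$. With probability at least $1-3/k$, all singular values of $SV$ lie in $[1/\sqrt6,\sqrt{13/6}]$.
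\end{fact}

Pad $A$ with zero rows so that $m\le\bar m<2m$. Let $k=\max(n,12)$, and let $d$ be the lower bound in Fact~\ref{fact:srht}, rounded up. If $d\ge m$, reset $d=m$ and take $B=A$, $S=I$. Otherwise, compute $WDA$ by the fast transform, \emph{then} draw $P$, and let $B$ be the computed value of $SA$. This takes $O(mn\ell)$ operations. We have $n\le d\le m$ and $d\lesssim(n+\ell)\log(2n)$. Treating the cases $\ell\le n$ and $\ell>n$ separately gives
\begin{equation}\label{eq:d}
dn^2\lesssim mn+n^3\log(2n),\qquad dn^{5/3}\lesssim mn+n^{2.7},\qquad d^2n^2\lesssim m+n^5.
\end{equation}

\begin{lemma}[Good sketches]\label{lem:sketch}
There is a number $\beta=C\ell u$ such that, with probability at least $1/2$,
\begin{equation}\label{eq:good}
\fro{B-SA}\le\beta\le0.1,\qquad 0.1\norm{Az}\le\norm{SAz}\le1.9\norm{Az}\quad\text{for all }z.
\end{equation}
Whenever \eqref{eq:good} holds, we have $\fro{B}\le2$ and
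\begin{equation}\label{eq:equiv}
\tfrac1{400}G_A(\nu)\preceq G_B(\nu)\preceq4G_A(\nu)\qquad\text{for }\nu\ge20\beta.
\end{equation}
\end{lemma}

\begin{proof}
If $B=A$, then \eqref{eq:good} is trivial. Otherwise, apply Fact~\ref{fact:srht} to a $k$-dimensional space containing the range of $A$. The embedding inequalities then hold with probability at least $3/4$.

The fast transform has at most $\ell$ orthogonal stages, each of which computes every entry with relative error $O(u)$. So it returns $WDA+E_0$ with $\fro{E_0}\lesssim\ell u$. The matrix $E_0$ is determined before $P$ is drawn, so the conditional expectation of $(\bar m/d)\fro{PE_0}^2$ equals $\fro{E_0}^2$. By Markov's inequality, $\sqrt{\bar m/d}\,\fro{PE_0}\le2\fro{E_0}$ with probability at least $3/4$. When both events occur, the final scaling adds an error $O(u)$. This proves \eqref{eq:good}.

Applying \eqref{eq:good} to each column gives $\fro{B}\le2$. The stacked vector $(SAz,\nu z)$ has norm between $0.1$ and $1.9$ times $\norm{z}_{G_A(\nu)}$. Replacing $SA$ by $B$ changes it by at most $\beta\norm{z}\le0.05\norm{z}_{G_A(\nu)}$. This proves \eqref{eq:equiv}.
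\end{proof}

\subsection{Factoring the sketch}

\begin{fact}[Householder QR {\cite[Thm.~19.4]{Hig02}}]\label{fact:qr}
Let $X\in\R^{k\times n}$ with $k\ge n$ and $knu\le c$. The computed triangular factor $R$ satisfies $X+E=QR$, where $Q$ has orthonormal columns and $\fro{E}\lesssim knu\fro{X}$.
\end{fact}

In this subsection, triangular solves and matrix products use pairwise summation. Substitution with a triangular matrix $R$ then gives the exact solution for a matrix $R+\Delta$ with
\begin{equation}\label{eq:tri}
\fro{\Delta}\lesssim\ell u\fro{R}.
\end{equation}
To see this, assign the error \eqref{eq:gamma} in each inner product to the off-diagonal entries of the row, and the errors of the subtraction and division to the diagonal entry.

A single factorization works for $\nu\gtrsim dnu$. A second pass lowers the threshold enough for Corollary~\ref{cor:lower} to be affordable.

\begin{lemma}[Direct solver for the sketch]\label{lem:qr}
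There is an absolute constant $C_1$ with the following property. Let $B\in\R^{d\times n}$ with $n\le d\le m$ and $\fro{B}\le2$, and let $(m+d^2n^2)u$ be sufficiently small. For any $\nu\ge C_1\sqrt n\,\ell u$, a $\frac14$-solver for $G=G_B(\nu)$ of cost $O(n^2)$ can be set up in $O(dn^2)$ operations.
\end{lemma}

\begin{proof}
Let $B_\nu$ be $B$ stacked on $\nu I$, so that $\norm{B_\nu z}=\norm{z}_G$ and $\fro{B_\nu}\le2+\sqrt n\,\nu$. We construct a triangular $R$ with
\begin{equation}\label{eq:factor}
\big|\norm{Rz}-\norm{z}_G\big|\le0.03\norm{z}_G\qquad\text{for all }z.
\end{equation}

Suppose first that $\nu\ge C_1dnu$, and factor $B_\nu$. The error in Fact~\ref{fact:qr} is $O(dnu)(2+\sqrt n\,\nu)$, which is at most $0.01\nu$ when $C_1$ is large. So \eqref{eq:factor} holds with $0.01$ in place of $0.03$.

Otherwise, put $\nu_0=C_1dnu>\nu$. Then $\sqrt n\,\nu_0\le1$ and $\nu_0/\nu\le d\sqrt n$. Let $R_0$ be the factor just constructed for $\nu_0$. It satisfies
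\[
\fro{R_0}\le4,\qquad\norm{R_0^{-1}}\le1.02/\nu_0,\qquad\norm{B_\nu R_0^{-1}}\le1.02,\qquad\norm{R_0z}\le1.01(\nu_0/\nu)\norm{z}_G.
\]
Compute $Y=\fl(B_\nu R_0^{-1})$ by substitution, one row at a time. By \eqref{eq:tri}, $YR_0=B_\nu+E_1$ with $\fro{E_1}\lesssim\ell u\fro{Y}$. Since $\nu_0\ge C_1\ell u$, we have $\fro{E_1R_0^{-1}}\le\fro{Y}/2$, and hence $\fro{Y}\le3\sqrt n$.

Next, factor $Y+E_2=QR_1$ by Householder QR, and form $R=\fl(R_1R_0)=R_1R_0+E_3$. Then
\[
QR=B_\nu+E_1+E_2R_0+QE_3,\qquad\fro{E_1}+\fro{E_3}\lesssim\sqrt n\,\ell u,\qquad\fro{E_2}\lesssim dn^{3/2}u.
\]
For large $C_1$, both $\norm{E_1z}$ and $\norm{E_3z}$ are at most $0.01\nu\norm{z}\le0.01\norm{z}_G$. Also $\norm{E_2R_0z}\lesssim d^2n^2u\norm{z}_G$, which is at most $0.01\norm{z}_G$. This proves \eqref{eq:factor}.

The solver computes $z=\fl(R^{-1}R^{-\top}g)$. By \eqref{eq:tri}, $(R+\Delta_1)^\top(R+\Delta_2)z=g$, where $\norm{\Delta_i}\le C\ell u(2+\sqrt n\,\nu)\le0.01\nu$. The matrices $F_i=(R+\Delta_i)G^{-1/2}$ have singular values in $[0.96,1.04]$, and $\norm{F_1-F_2}\le0.02$. Hence $\norm{F_1^\top F_2-I}\le0.11$. Since $G^{1/2}z=(F_1^\top F_2)^{-1}G^{-1/2}g$, the relative error in the $G$-norm is at most $0.11/0.89<1/4$.
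\end{proof}

\subsection{Completing the proof}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $1/2\le\fro{A}\le1$ and $b\ne0$. Put $\nu_2=C_2\ell u$ and $\nu_1=\sqrt n\,\nu_2$. Choose $C_2\ge C_1$ so large that $\nu_2\ge20\beta$ and $\nu_2\ge\gamma/\eps_0$ for both summation methods. Set
\[
\mu=\nu_1\ \text{ in (a)},\qquad\mu=\nu_2\ \text{ in (b)},\qquad\mu=\gamma/\eps_0\ \text{ in (c)}.
\]
By \eqref{eq:d}, we can fix $c_0$ so small that $\nu_1\le1$ and all earlier smallness conditions hold.

\emph{Accuracy.} The algorithm returns only a vector that has passed the test. By Lemma~\ref{lem:test}, it has $\BE(\hat x)\le30C_*\mu$, whatever sketch was drawn. This is the stated bound in each variant.

\emph{The inner solver.} Suppose that \eqref{eq:good} holds. Lemma~\ref{lem:qr} gives a $\frac14$-solver for $G_B(\nu_1)$. In (a), we transfer it to $G_A(\nu_1)$ by Lemma~\ref{lem:transfer}, using \eqref{eq:equiv} and $\tau=1/400$. Each call to the resulting solver costs $O(mn)$. In (b) and (c), we follow the chain
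\[
G_B(\nu_1)\ \longrightarrow\ G_B(\nu_2)\ \longrightarrow\ G_A(\nu_2)\ \longrightarrow\ G_A(\mu).
\]
The middle arrow is Lemma~\ref{lem:transfer}, and the outer arrows are Corollary~\ref{cor:lower}. A call to the solver for $G_B(\nu_2)$ costs $O(n^{2/3}\cdot dn)$. By \eqref{eq:d}, a call to the final solver costs
\[
O\big((\nu_2/\mu)^{4/3}(mn+n^{2.7})\big).
\]
Here $\nu_2/\mu=1$ in (b), and $\nu_2/\mu\lesssim\ell$ in (c).

\emph{Runtime.} When \eqref{eq:good} holds, Theorem~\ref{thm:refine} and Lemma~\ref{lem:test} show that the trial is accepted. So each trial succeeds with conditional probability at least $1/2$, and the expected number of trials is at most two. Every trial, successful or not, costs $O(mn\ell+dn^2)$ for the setup, plus $O(K)$ calls to $\cP$ and products with $A$ or $A^\top$. Since $K\lesssim\log(1/u)$ and $\ell\lesssim\log(1/u)$, the operation counts follow from \eqref{eq:d}.

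\emph{Normalization.} If $A=0$ or $b=0$, return $0$. Otherwise, let $D=aI$, where $a$ is $1.5$ times the computed value of $\fro{A}$. Run the algorithm on $A'=\fl(AD^{-1})=(A+E)D^{-1}$, where $|E|\le u|A|$. Its output $y$ is a minimizer for a matrix $A'+\Delta'$ with $\fro{\Delta'}\lesssim\mu$. We return $\hat x=\fl(D^{-1}y)=(I+\Lambda)D^{-1}y$, where $\Lambda$ is diagonal and $\norm{\Lambda}\le u$. This vector is a minimizer for
\begin{equation}\label{eq:scale}
(A+E+\Delta'D)(I+\Lambda)^{-1},
\end{equation}
which differs from $A$ by $O(\mu)\fro{A}$ in the Frobenius norm.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:column}]
Discard any zero columns, and set the corresponding entries of $\hat x$ to zero. Repeat the normalization step with $D_{jj}$ equal to the computed value of $1.5\sqrt n\norm{a_j}$. Column $j$ of \eqref{eq:scale} differs from $a_j$ by $O(u)\norm{a_j}+O(u)D_{jj}$.
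\end{proof}

\begin{remark}[Other sketches]
The Hadamard transform enters only through \eqref{eq:good}. Take any sketch with $n\le d\le m$ that satisfies \eqref{eq:good} for some $\beta$, and suppose that $(m+d^2n^2)u$ is small. The construction in (a) then gives backward error $O(\gamma+\beta+\sqrt n\,\ell u)$. Thus hypothesis (C) is the only one of the four in \cite{EMN24} that is needed for a single trial to succeed.
\end{remark}

\appendix
\section{Auxiliary proofs}\label{app}

\subsection{Counter summation}

\begin{lemma}\label{lem:sum}
Let $N\le m$ and let $mu$ be sufficiently small. In the model of Section~\ref{sec:notation}, a sum $t_1+\dots+t_N$ can be computed in $O(N)$ operations with error $O(u)\sum_i|t_i|$. Consequently, \eqref{eq:gamma} holds with $\gamma=O(u)$.
\end{lemma}

\begin{proof}
Let $T=\sum_i|t_i|$, and compute $h=\fl(T/N)$ in the ordinary way. Then $T/(2N)\le h\le2T/N$. If $h=0$, return $0$. Otherwise we represent the running sum as $kh+\rho$, where $k$ is an integer and initially $k=\rho=0$. For $i=1,\dots,N$, do the following:
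\begin{enumerate}
\item Compute $y=\fl(\rho+t_i)$.
\item By counting upward, find the first integer $j\ge0$ with $\fl((j+1)h)>|y|$. Put $q=j\operatorname{sign}(y)$.
\item Set $\rho\gets\fl(y-\fl(qh))$ and $k\gets k+q$.
\end{enumerate}
At the end, return $\fl(\fl(kh)+\rho)$.

Step 2 gives $(1-u)jh\le|y|<(1+u)(j+1)h$. Hence $|y-qh|\le h+2u|y|$, and the new $\rho$ equals $y-qh+O(u)(|y|+h)$. We claim that $|\rho|\le2h$ throughout. If this holds before step 1, then $|y|\lesssim h+|t_i|\lesssim Nh$. So afterward $|\rho|\le h+O(Nu)h\le2h$, which proves the claim.

It follows that $j\lesssim1+|t_i|/h$. Summing over $i$ shows that the work and the counter $|k|$ are both $O(N)$. Iteration $i$ increases $kh+\rho$ by $t_i+O(u)(h+|t_i|)$, and these errors total $O(u)T$. The last two operations add $O(u)T$ more. For an inner product, apply this method to $t_i=\fl(a_iz_i)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

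Let $t$ be a power of two in $[1/(2n),1/n]$. Let $A$ be $\operatorname{diag}(3,t,\dots,t)$ padded with zero rows, and let $b$ be the first coordinate vector. Then $\fro{A}\le\sqrt{10}$ and $b=Ax_\star$ with $x_\star=(1/3,0,\dots,0)^\top$.

Suppose that $x$ is a minimizer for $A+\Delta$ with $\fro{\Delta}<u/2\le t/2$. Since $b=(A+\Delta)x_\star-\Delta x_\star$, the vector $(A+\Delta)(x-x_\star)$ is an orthogonal projection of $-\Delta x_\star$. Thus
\[
\norm{A(x-x_\star)}\le\tfrac13\norm{\Delta}+\norm{\Delta}\norm{x-x_\star}\le\tfrac13\norm{\Delta}+\tfrac12\norm{A(x-x_\star)}.
\]
The first entry of $x$ therefore satisfies $|3x_1-1|\le\norm{\Delta}<u/2$. This forces $x_1\in[1/4,1/2)$. But for a floating point number in this interval, $3x_1-1$ is a nonzero multiple of $u/2$. Hence every floating point vector has $\BE(x)\ge u/2\ge u\fro{A}/7$. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}

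Put $t=2u/\sigma^2$ and $\tau=ut$. Both are powers of two, and $2u\le\tau\le1/8$. Define
\[
A=\begin{bmatrix}1&1\\0&\sigma\\1&1\\1&1\\1&1\\0&0\end{bmatrix},\qquad
b=\begin{bmatrix}1+2u\\u/\sigma\\-(1+2u)\\\tau\\0\\1\end{bmatrix},\qquad
S=\begin{bmatrix}\frac12&0&\frac12&\frac12&\frac12&-\frac\tau2\\[2pt]0&1&0&0&0&-\frac u\sigma\\[2pt]\frac12&0&-\frac12&0&0&\frac12\end{bmatrix},\qquad
R=\begin{bmatrix}2&2\\0&\sigma\end{bmatrix}.
\]
The product $SA$ is computed exactly. It equals $R$ with a zero row appended, so it is already triangular. Since $A^\top A=R^\top R$, the sketch has distortion zero, and $\kappa=\norm{A}^2/(2\sigma)\le5/\sigma$. The preconditioned matrix in \eqref{eq:emn} is the identity, so the exact inner solver returns $y_i=c_i$. The first two entries of $\fl(Sb)$ vanish, so $x_0=0$.

We claim that one step maps $0$ to $(-t,t)^\top$ and the next maps $(-t,t)^\top$ back to $0$. At both points the residual $r$ is computed exactly. It agrees with $b$ except that its second entry is $\pm u/\sigma$. Here and below, the upper sign refers to the first step.

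The first entry of $\fl(A^\top r)$ is $\tau$. The second begins with the sum $(1+2u)\pm u$. This is a tie, and rounding to even gives $(1+2u)\pm2u$. The remaining additions are exact, so
\[
\fl(A^\top r)=(\tau,\ \tau\pm2u)^\top.
\]
Forward substitution is exact and gives $c_i=(\tau/2,\ \pm2u/\sigma)^\top$. Back substitution gives the second entry $\pm t$ and the first entry $\fl(ut/2\mp2t)/2=\mp t$. The correction is thus $\pm(-t,t)^\top$, which proves the claim.

Hence $x_2=0$. Any $\Delta$ for which $0$ is a minimizer satisfies $(A+\Delta)^\top b=0$. Since $A^\top b=(\tau,\tau+u)^\top$ and $\norm{b}\le2$,
\[
\BE(x_2)\ge\norm{A^\top b}/\norm{b}\ge\tau/2=(u/\sigma)^2. \tag*{\qed}
\]

The standard model allows these same rounding errors together with error-free inner iterations. Conjugate gradient, Lanczos, and the heavy ball iteration of \cite{EMN24} then all return $c_i$. So in that model, the example also applies to the basic two-step versions of SPIR and FOSSILS.

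\end{document}
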